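\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\be}{\bm{e}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Verifying a basis of genus four Abelian functions\\ at two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of England's theorem that an explicit list of 81 functions is a basis for the Abelian functions with poles of order at most three associated with any $(3,5)$-curve. The original proof tests linear independence by computer algebra. We replace the $\sigma$-function by its Schur--Weierstrass polynomial and examine the zero set of this polynomial at two points. The origin accounts for six of the functions, a single smooth point accounts for 59, and the other 16 follow by differentiation. All the calculations are displayed and can be checked by hand.
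\end{abstract}

\section{Introduction} \label{SEC_Intro}

This paper gives a new proof of the main theorem of England's paper \cite{ME11}, restated as Theorem \ref{thm:basis} below. The theorem lists 81 functions which form a basis for the Abelian functions with poles of order at most three along the theta divisor of a $(3,5)$-curve. Since the dimension is known, two things must be shown: that the functions have the stated pole order, and that they are linearly independent.

In \cite{ME11} the pole orders come from solving linear systems for undetermined coefficients. Independence is tested in Maple, weight by weight, by substituting the series expansion of the $\sigma$-function. We know of no other proof. Here the pole orders of the most complicated functions follow from one generating function, while independence follows from six Taylor coefficients at one point and a few derivatives at another. Only the leading term of the $\sigma$-expansion is needed. The theorem is proved for every curve of the family, and no result of \cite{ME11} is assumed. We do not revisit the applications made in \cite{ME11}, namely the explicit differential equations and addition formula.

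Several of our tools are borrowed. Baldwin, Eilbeck, Gibbons and \^Onishi \cite{bego08} treated poles of order two by passing to the Schur--Weierstrass polynomial and sorting the functions by weight, and both weight and parity are used in \cite{ME11}. Our generating function encodes trilinear Hirota operators \cite{GRH94}, which England and Athorne \cite{EA12} applied to the construction of Abelian functions. Working modulo poles of lower order is the method of Cho and Nakayashiki \cite{cn06}. In the hyperelliptic genus three case, Nakayashiki \cite{N11} traced the functions which differentiation fails to produce to the singular point of the theta divisor. What we add is the argument at the two points. In particular, we find a smooth point at which leading terms and weights separate 59 functions at once.

In Section \ref{SEC_Construct} we recall the definitions and state the published results on which we rely. In Section \ref{SEC_Bases} we establish the pole orders and then prove the theorem.

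\vspace{3mm}

The elliptic case shows the idea. The Weierstrass function is $\wp=-(\log\sigma)''$, where $\sigma(u)=u+O(u^5)$. If $\sigma$ is replaced by its leading term $u$, then the products of $\sigma^3$ with $1,\wp,\wp'$ become $u^3,u,-2$. These have different weights, so $1,\wp,\wp'$ are independent. In genus four many functions share a weight, and we separate them by their behaviour on the zero set of the leading term.

\section{Constructing the Abelian functions} \label{SEC_Construct}

Let $C$ be a $(3,5)$-curve, that is, a non-singular curve
\begin{align}
&y^3+(\mu_2x+\mu_5)y^2+(\mu_1x^3+\mu_4x^2+\mu_7x+\mu_{10})y \nonumber\\
&\qquad = x^5+\mu_3x^4+\mu_6x^3+\mu_9x^2+\mu_{12}x+\mu_{15}, \label{eq:35}
\end{align}
completed by one point at infinity. It has genus four. Write its equation as $F(x,y)=0$. The holomorphic differentials $(1,x,y,x^2)\,dx/F_y$ determine coordinates $\bu=(u_1,u_2,u_3,u_4)$ on $\mathbb{C}^4$ and a period lattice $\Lambda$. Let $\Theta$ be the standard theta divisor in $\mathbb{C}^4/\Lambda$. We denote by $\Gamma(m)$ the space of $\Lambda$-periodic meromorphic functions whose poles lie on $\Theta$ and have order at most $m$.

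The variables $u_1,u_2,u_3,u_4$ are given the weights $7,4,2,1$. We write $\be_1,\dots,\be_4$ for the coordinate vectors and $\partial_i$ for $\partial/\partial u_i$. The following standard facts about the Kleinian $\sigma$-function of $C$ are all that we take from the literature.

\begin{lemma} \label{lem:known}
For every $(3,5)$-curve the following hold.
\begin{itemize}
\item[(i)] The function $\sigma$ is entire, with simple zeros along $\Theta$ and no others. For $\bm{\ell}\in\Lambda$, the ratio $\sigma(\bu+\bm{\ell})/\sigma(\bu)$ is the exponential of an affine function of $\bu$.
\item[(ii)] With the usual normalisation, the Taylor series of $\sigma$ at the origin is the Schur--Weierstrass polynomial
\begin{equation} \label{eq:S}
S=u_2^2-u_1u_4+u_2u_3u_4^2-\tfrac14u_3^4-\tfrac18u_3^2u_4^4+\tfrac1{448}u_4^8,
\end{equation}
which has weight $8$, plus monomials in $\bu$ of weight greater than $8$.
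\item[(iii)] The space $\Gamma(m)$ has dimension $m^4$ for $m\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is classical; see \cite[Section 3]{bego08} or \cite{N10}. Part (ii) was observed in \cite{bel99} and is proved for general $(n,s)$-curves in \cite[Theorem 3]{N10}. The polynomial is written out in \cite[Section 3]{bego08}. Part (iii) is the Riemann--Roch theorem for Abelian varieties \cite[p.~99]{la82}.
\end{proof}

We need to form the $\wp$-functions from $S$ as well as from $\sigma$, so we define them in general.

\begin{definition}
Let $\tau(\bu)$ be holomorphic and not identically zero. Its \textbf{$\bm{\wp}$-functions} are
\[
\wp_{i_1\dots i_m}=-\partial_{i_1}\cdots\partial_{i_m}\log\tau, \qquad m\geq2.
\]
\end{definition}

For $\tau=\sigma$ these are $\Lambda$-periodic by Lemma \ref{lem:known}(i). Subscripts on $\tau$ and $S$ will denote partial derivatives.

\section{A basis for the functions with poles of order three} \label{SEC_Bases}

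\subsection{Pole structure and numerators}

A polynomial $f$ in the $\wp$-functions expands as a universal polynomial in the quotients $\tau_I/\tau$, where $I$ runs over lists of indices.

\begin{definition}
We say that $f$ has \textbf{order at most $\bm{m}$} if this expansion has degree at most $m$. When $f$ has order at most three, its \textbf{numerator} is $N(f)=\tau^3f$. This is a cubic form in $\tau$ and its derivatives.
\end{definition}

By Lemma \ref{lem:known}(i), a polynomial of order at most $m$ gives an element of $\Gamma(m)$ when $\tau=\sigma$.

Below, $\sum_r$ denotes the sum of the $r$ formally distinct terms obtained by permuting the index symbols. The \emph{$Q$-functions} and \emph{cross product functions} are
\[
Q_{ijkl}=\wp_{ijkl}-2\textstyle\sum_3\wp_{ij}\wp_{kl},
\qquad
\wp^{[ijkl]}=\wp_{ik}\wp_{jl}-\wp_{il}\wp_{jk}.
\]
We have $\tau^2\wp_{ij}=\tau_i\tau_j-\tau\tau_{ij}$ and Hirota's formula
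\begin{equation} \label{eq:q}
q_{ijkl}:=\tau^2Q_{ijkl}=-\tau\tau_{ijkl}+\textstyle\sum_4\tau_i\tau_{jkl}-\sum_3\tau_{ij}\tau_{kl}.
\end{equation}
Thus $\wp_{ij}$ and $Q_{ijkl}$ have order at most two, and their first derivatives have order at most three. So do the cross products, since clearing the first column of the determinant below gives
\[
\tau^3\wp^{[ijkl]}=
\begin{vmatrix}\tau&\tau_k&\tau_l\\ \tau_i&\tau_{ik}&\tau_{il}\\ \tau_j&\tau_{jk}&\tau_{jl}\end{vmatrix}.
\]
Let $H$ be the bilinear form with matrix $[\tau_{ij}]$, and put $\bv_{ij}=\tau_j\be_i-\tau_i\be_j$. Modulo $\tau$, these formulae give
\begin{equation} \label{eq:mod}
\begin{aligned}
N(1)&\equiv N(\wp_{ij})\equiv N(Q_{ijkl})\equiv0, &\quad N(\wp_{ijk})&\equiv-2\tau_i\tau_j\tau_k,\\
N(\wp^{[ijkl]})&\equiv-H(\bv_{ij},\bv_{kl}), & N(\partial_mQ_{ijkl})&\equiv-2\tau_m\,q_{ijkl}.
\end{aligned}
\end{equation}

\subsection{Two further classes of functions for generic curves}

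The $\cT$-functions of \cite{eeo11,ME11} are
\begin{align}
\cT_{ijklmn}&=\wp_{ijk}\wp_{lmn}+\tfrac43\textstyle\sum_9\wp_{ij}\wp_{kl}\wp_{mn}-\tfrac53\sum_6\wp_{il}\wp_{jm}\wp_{kn} \nonumber\\
&\quad-\tfrac23\textstyle\sum_3\wp_{ij}\wp_{klmn}-\tfrac23\sum_3\wp_{mn}\wp_{ijkl}+\tfrac13\sum_9\wp_{il}\wp_{jkmn}, \label{eq:T}
\end{align}
where now $i,j,k$ are permuted among themselves, as are $l,m,n$. The expression is symmetric in each triple, and under exchange of the triples.\footnote{In \cite{ME11} the term $\wp_{ik}\wp_{jlmn}$ is misprinted with coefficient $+\frac23$, which would give $\cT_{222222}$ a pole of order six. Formula (\ref{eq:T}) agrees with the definition in \cite{eeo11}, which is the one that \cite{ME11} says it is using.}

For constant vectors $\ba,\bb$, write $p_{rs}=-\partial_{\ba}^r\partial_{\bb}^s\log\tau$, where $\partial_{\ba}$ and $\partial_{\bb}$ are directional derivatives. Contracting the first triple in (\ref{eq:T}) with $\ba$ and the second with $\bb$ gives
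\[
T(\ba,\bb)=p_{30}p_{03}+12p_{20}p_{11}p_{02}-10p_{11}^3-2p_{20}p_{13}-2p_{02}p_{31}+3p_{11}p_{22}.
\]
By symmetry, each $\cT_{ijklmn}$ is a constant multiple of a coefficient of this polynomial in $\ba,\bb$. With $\ba=\be_a$ and $\bb=\be_b$, formula (\ref{eq:T}) also gives
\begin{equation} \label{eq:Tspecial}
\begin{aligned}
\cT_{aaaaaa}&=p_{30}^2+2p_{20}^3-p_{20}p_{40},\\
\cT_{aaaaab}&=p_{30}p_{21}+2p_{20}^2p_{11}-\tfrac23p_{20}p_{31}-\tfrac13p_{11}p_{40},\\
\cT_{aaaabb}&=p_{30}p_{12}+4p_{20}^2p_{02}-p_{20}p_{22}-\tfrac23p_{02}p_{40}-2p_{20}p_{11}^2+\tfrac23p_{11}p_{31}.
\end{aligned}
\end{equation}

Only one of the seven-index $\cP$-functions of \cite{ME11} enters the theorem. Collecting terms in its definition, we find $\cP_{2222244}=P(\be_2,\be_4)$, where
\begin{align}
P(\ba,\bb)&=p_{11}p_{41}-p_{02}p_{50}+2p_{12}p_{40}-2p_{21}p_{31} \nonumber\\
&\quad+12\big(p_{20}p_{11}p_{21}-p_{20}^2p_{12}+p_{20}p_{02}p_{30}-p_{11}^2p_{30}\big). \label{eq:P}
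\end{align}

\begin{lemma} \label{lem:order}
The functions $\cT_{ijklmn}$ and $\cP_{2222244}$ have order at most three.
\end{lemma}

\begin{proof}
Let $\zeta=\exp(2\pi i/3)$. Expanding $\log\tau$ by Taylor's theorem gives
\[
\prod_{j=0}^2\frac{\tau(\bu+\zeta^js\ba+\zeta^{-j}t\bb)}{\tau(\bu)}
=\exp\bigg(-3\sum_{\substack{a\equiv b \ (\mathrm{mod}\ 3)\\ a+b>0}}\frac{p_{ab}\,s^at^b}{a!\,b!}\bigg).
\]
Every Taylor coefficient of the left side has order at most three. The coefficients of $s^6$, $s^3t^3$ and $s^5t^2$ on the right are $-U/240$, $-V/12$ and $-R/80$, where
\begin{align*}
U(\ba)&=p_{60}-30p_{30}^2,\\
V(\ba,\bb)&=p_{33}-3p_{30}p_{03}-27p_{11}p_{22}+54p_{11}^3,\\
R(\ba,\bb)&=p_{52}-30p_{11}p_{41}-30p_{30}p_{22}+180p_{11}^2p_{30}.
\end{align*}
So $U$, $V$ and $R$ have order at most three for all $\ba,\bb$. This property survives taking linear combinations and extracting coefficients, which we denote by square brackets.

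Since $\frac1{20}[t^3]\,U(\ba+t\bb)=p_{33}-3p_{30}p_{03}-27p_{21}p_{12}$, subtracting from $V$ shows that
\[
X(\ba,\bb)=p_{21}p_{12}-p_{11}p_{22}+2p_{11}^3
\]
has order at most three. (Up to a constant, this is the $\Xi$-function of \cite{ME11}.) Now
\begin{align*}
[st]\,X(\ba+s\bb,\bb+t\ba)&=(p_{30}p_{03}+8p_{21}p_{12})-(5p_{11}p_{22}+2p_{20}p_{13}+2p_{02}p_{31})\\
&\quad+(6p_{11}^3+12p_{20}p_{11}p_{02}),
\end{align*}
and the right side is $T+8X$. This deals with the $\cT$-functions.

Similarly, let $10R_1$ and $10R_2$ be the coefficients of $st$ and $t^2$ in $R(\ba+t\bb,\ba+s\bb)$. Then
\begin{align*}
R_1&=p_{52}-3(4p_{20}p_{32}+5p_{11}p_{41}+p_{02}p_{50})-3(4p_{30}p_{22}+6p_{21}p_{31})\\
&\quad+18(2p_{11}^2p_{30}+2p_{20}p_{02}p_{30}+6p_{20}p_{11}p_{21}),\\
R_2&=p_{52}-3(6p_{20}p_{32}+4p_{11}p_{41})-3(p_{30}p_{22}+6p_{21}p_{31}+3p_{12}p_{40})\\
&\quad+18(p_{11}^2p_{30}+3p_{20}^2p_{12}+6p_{20}p_{11}p_{21}),
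\end{align*}
and comparison with (\ref{eq:P}) gives $9P=3R_1-2R_2-R$.
\end{proof}

\subsection{The trigonal curve of genus four}

Let $\mathcal{Q}=\{Q_{2444},Q_{1444},Q_{2233},Q_{1244},Q_{1144}\}$.

\begin{theorem}[England \cite{ME11}] \label{thm:basis}
For every $(3,5)$-curve, the following $81$ functions are a basis of $\Gamma(3)$.
\begin{itemize}
\item[(a)] The $16$ functions $1$, $\wp_{ij}$ $(i\leq j)$ and $Q\in\mathcal{Q}$.
\item[(b)] The $39$ functions $\wp_{ijk}$ $(i\leq j\leq k)$ and $\partial_mQ$ $(1\leq m\leq4$, $Q\in\mathcal{Q})$, with $\partial_3Q_{2233}$ omitted.
\item[(c)] The $20$ functions $\wp^{[ijkl]}$ with $i<j$, $k<l$ and $(i,j)\leq(k,l)$ lexicographically, with $\wp^{[1234]}$ omitted.
\item[(d)] The $6$ functions $\cT_{133344}$, $\cT_{114444}$, $\cT_{222233}$, $\cT_{222224}$, $\cT_{222222}$, $\cP_{2222244}$.
\end{itemize}
\end{theorem}

\begin{proof}
We have shown that all these functions have order at most three, and $\dim\Gamma(3)=81$. It remains to prove that their numerators are linearly independent.

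Each function $f$ has a list of indices, which for $\partial_mQ$ includes $m$. Its weight $\mathrm{wt}(f)$ is minus the total weight of the corresponding variables. Every term of $N(f)$ is a rational multiple of a product $\tau_I\tau_J\tau_K$, where the lists $I,J,K$, possibly empty, together make up the indices of $f$.

\medskip
\noindent\textbf{Step 1: reduction to $\bm{S}$.}
It is enough to prove independence for $\tau=S$. Indeed, by Lemma \ref{lem:known}(ii),
\[
\sigma^{(t)}(\bu)=t^{-8}\sigma(t^7u_1,t^4u_2,t^2u_3,tu_4)
\]
converges to $S$ as $t\to0$, together with all its derivatives. If the numerators for $S$ are independent, their matrix of values at some 81 points is invertible. The same is then true for $\sigma^{(t)}$ when $t\neq0$ is small. But the numerators for $\sigma^{(t)}$ are those for $\sigma$, with the variables rescaled, multiplied by powers of $t$.

From now on the numerators are those of $S$. Since $S$ is even, has weight $8$ and has rational coefficients, $N(f)$ is a rational polynomial of weight $24+\mathrm{wt}(f)$, whose parity is that of the number of indices of $f$. So we need only exclude linear relations \emph{with rational coefficients, among functions of a single weight and a single parity}. We shall use
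\begin{equation} \label{eq:grad}
\begin{aligned}
S_1&=-u_4, &\qquad S_3&=u_2u_4^2-u_3^3-\tfrac14u_3u_4^4,\\
S_2&=2u_2+u_3u_4^2, & S_4&=-u_1+2u_2u_3u_4-\tfrac12u_3^2u_4^3+\tfrac1{56}u_4^7.
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 2: the origin, and the functions (d).}
The variable $u_3$ is absent from the quadratic part of $S$ and from the linear parts of the $S_i$. By (\ref{eq:mod}), the numerators in (a) and (c) lie in the ideal generated by $S$ and the $S_iS_j$. Up to terms of degree at least three, they are therefore quadratic forms in $u_1,u_2,u_4$. The numerators in (b) are odd and lie in the ideal generated by $S$ and the $S_i$. Up to terms of degree at least three, they are linear forms in $u_1,u_2,u_4$.

Hence no numerator in (a), (b) or (c) contains any of the six monomials $M$ in the table below. We claim that $M$ occurs in $N(f)$ with the coefficient shown.
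\[
\begin{array}{c|c|c|c|c}
f & M & \text{coefficient} & A & B\\ \hline
\cT_{222222} & 1 & 8 & u_2^2 & \\
\cT_{222224} & u_3u_4 & 8 & u_2^2 & u_2u_3u_4^2\\
\cP_{2222244} & u_3 & 48 & u_2^2 & u_2u_3u_4^2\\
\cT_{222233} & u_3^2 & 12 & u_2^2 & -u_3^4/4\\
\cT_{114444} & u_2u_3 & 4 & -u_1u_4 & u_2u_3u_4^2\\
\cT_{133344} & u_1u_3 & 4 & -u_1u_4 & -u_3^4/4
\end{array}
\]
The six functions have different weights, so the claim implies that none of them takes part in a relation.

A triple of terms of $S$ contributes to $M$ only if its product is proportional to $Mu_{i_1}\cdots u_{i_r}$, where $i_1,\dots,i_r$ are the indices of $f$. This monomial has degree at most eight, so two of the three terms are quadratic. It follows at once that the triple is $A,A,A$ in the first row and $A,A,B$ in the others. In those other rows the required number is thus the coefficient of $\eps$ in $\tau^3f$ at $\bu=(1,1,1,1)$, for $\tau=A+\eps B$. We work at this point and modulo $\eps^2$, so that $\log\tau=\log A+\eps B/A$, and we use (\ref{eq:Tspecial}) and (\ref{eq:P}).

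For the first four rows take $\ba=\be_2$. At $\eps=0$ we have $(p_{20},p_{30},p_{40},p_{50})=(2,-4,12,-48)$, which gives $\cT_{222222}=16+16-24=8$. With $\bb=\be_4$ and $B/A=u_3u_4^2/u_2$, each $p_{rs}$ with $s>0$ is $O(\eps)$, and $(p_{11},p_{21},p_{31},p_{02},p_{12})=\eps(2,-4,12,-2,2)$. So
\[
\cT_{222224}=(16+16-16-8)\eps=8\eps, \qquad \cP_{2222244}=(-96+48-96+192)\eps=48\eps.
\]
With $\bb=\be_3$ and $B/A=-u_3^4/(4u_2^2)$, we have $(p_{02},p_{12},p_{22})=\eps(3,-6,18)$ and $p_{11},p_{31}=O(\eps)$. So
\[
\cT_{222233}=(24+48-36-24)\eps=12\eps.
\]

In the last two rows $A^3=-1$, so we must show that $f=-4\eps$. For $\cT_{114444}=\cT_{444411}$ take $\ba=\be_4$ and $\bb=\be_1$, with $B/A=-u_2u_3u_4/u_1$. Then $(p_{20},p_{30},p_{40})=(1,-2,6)$, $p_{12}=2\eps$, $p_{22}=p_{31}=0$ and $p_{11}=O(\eps)$. So
\[
\cT_{114444}=-4\eps+(4-4)p_{02}=-4\eps.
\]
For $\cT_{133344}$ we have $B/A=u_3^4/(4u_1u_4)$. Every factor in (\ref{eq:T}) is $O(\eps)$ except $\wp_{44}=1+O(\eps)$, which occurs at most once in each term. Only $-\frac23\wp_{44}\wp_{1333}$ survives, and $\wp_{1333}=6\eps$. This proves the claim.

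\medskip
\noindent\textbf{Step 3: a smooth point, and the functions (b).}
Put $\gamma=2+\sqrt5$ and $z=\gamma^2=9+4\sqrt5$. Thus $z$ is irrational and $z^2-18z+1=0$. Consider the point
\[
\bxi=\big(\tfrac1{56}-\tfrac38z,\ -\tfrac14\gamma,\ \tfrac12\gamma,\ 1\big).
\]
Substitution gives $S(\bxi)=-\frac1{64}(z^2-18z+1)=0$. From (\ref{eq:grad}), at $\bxi$ we have
\[
(S_1,S_2,S_3,S_4)=(-1,0,\nu,0), \qquad \nu=-\tfrac18\gamma(z+3)\neq0,
\]
and
\begin{equation} \label{eq:hess}
[S_{ij}]=\begin{pmatrix}
0&0&0&-1\\
0&2&1&\gamma\\
0&1&-\frac14(3z+1)&-\gamma\\
-1&\gamma&-\gamma&\frac18(1-5z)
\end{pmatrix}.
\end{equation}
Also $S_{144}=S_{223}=0$, $S_{244}=\gamma$ and $S_{444}=\frac34(1-z)$ there. Formula (\ref{eq:q}) now shows that none of the five $q$'s vanishes at $\bxi$:
\begin{align*}
q_{2444}&=-3S_{24}S_{44}=\tfrac38\gamma(5z-1), &
q_{1244}&=S_1S_{244}-2S_{14}S_{24}=\gamma,\\
q_{1444}&=S_1S_{444}-3S_{14}S_{44}=-\tfrac38(3z+1), &
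q_{1144}&=-2S_{14}^2=-2,\\
q_{2233}&=-S_{22}S_{33}-2S_{23}^2=\tfrac32(z-1).
\end{align*}

The hypersurface $D=\{S=0\}$ is smooth at $\bxi$. Its tangent space there contains $\be_2$ and $\be_4$, and $S_{22}S_{44}-S_{24}^2=\frac14(1-9z)\neq0$. So $S_2$ and $S_4$ are part of a system of local coordinates on $D$ at $\bxi$. By the \emph{leading form} of a function we mean the non-zero homogeneous part of lowest degree in the expansion of its restriction to $D$ in these coordinates. A non-trivial linear relation between functions gives one between those of their leading forms which have the lowest degree.

Let $a$ and $b$ count the 2's and the 4's among $i,j,k$ for the function $\wp_{ijk}$, and in the single index $m$ for the function $\partial_mQ$. By (\ref{eq:mod}), the leading form of the numerator is a non-zero multiple of $S_2^aS_4^b$. So it suffices to see that functions in (b) with the same $(a,b)$ have different weights. The members of $\mathcal{Q}$ have weights $-7,-10,-12,-13,-16$, and so $-\mathrm{wt}(f)-4a-b$ takes the following values.
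\[
\begin{array}{c|l|l}
a+b & f=\wp_{ijk} & f=\partial_mQ\\ \hline
3 & 0 & \\
2 & 2,\,7 & \\
1 & 4,\,9,\,14 & 7,\,10,\,12,\,13,\,16\\
0 & 6,\,11,\,16,\,21 & 9,\,12,\,15,\,18 \ \ (m=3); \quad 14,\,17,\,19,\,20,\,23 \ \ (m=1)
\end{array}
\]
No row contains a repetition. (The omitted function $\partial_3Q_{2233}$ would have repeated the value $14$ in the last row.) Together with Step 2, this excludes all odd relations.

\medskip
\noindent\textbf{Step 4: the same point, and the functions (c).}
The numerators in (a) vanish on $D$. By (\ref{eq:mod}), an even relation therefore restricts on $D$ to a relation between the functions $H(\bv_{ij},\bv_{kl})$ from (c). Put $\bw=\nu\be_1+\be_3$. At $\bxi$,
\[
\bv_{34}=-\nu\be_4,\quad \bv_{23}=\nu\be_2,\quad \bv_{14}=\be_4,\quad \bv_{13}=\bw,\quad \bv_{12}=\be_2,
\]
while $\bv_{24}=S_4\be_2-S_2\be_4$ vanishes. By (\ref{eq:hess}), the matrix of $H$ on $\be_2,\be_4,\bw$ is
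\[
\begin{pmatrix}
2&\gamma&1\\
\gamma&\frac18(1-5z)&\frac18\gamma(z-5)\\
1&\frac18\gamma(z-5)&-\frac14(3z+1)
\end{pmatrix},
\]
and has no zero entry. Hence the degree of the leading form of $H(\bv_{ij},\bv_{kl})$ is the number of the pairs $ij$, $kl$ which equal $24$.

One function has degree two. Five have degree one, and their weights are different, since the pairs $34,23,14,13,12$ have the different weights $-3,-6,-8,-9,-11$. The weights of the remaining fourteen are sums of two of these numbers. The only coincidences among such sums are
\[
3+11=6+8, \qquad 3+9=6+6, \qquad 8+9=6+11.
\]
The first does not arise, because $\wp^{[1234]}$ is omitted. For the other two, the ratios of the values at $\bxi$ are
\[
\frac{H(\bv_{13},\bv_{34})}{H(\bv_{23},\bv_{23})}
=-\frac{H(\bv_{13},\bv_{14})}{H(\bv_{12},\bv_{23})}
=\frac{z-5}{2(z+3)}=\frac{\sqrt5-1}{4}.
\]
This number is irrational, so neither pair satisfies a rational relation. Thus no function in (c) takes part in a relation.

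\medskip
\noindent\textbf{Step 5: the functions (a).}
Only a relation between $1$, the $\wp_{ij}$ and the members of $\mathcal{Q}$ is left. Applying $\partial_4$ turns it into a relation between fifteen different functions in (b), which is trivial by Step 3. The coefficient of $1$ must then vanish too.
\end{proof}

Since $\dim\Gamma(2)=16$, the last step also recovers the basis (a) of $\Gamma(2)$ found in \cite{bego08}.

We finish by explaining the choice of $\bxi$, which is a solution of $S=S_2=S_4=0$ with $u_4=1$. The two first derivatives which survive there, $S_1$ and $S_3$, have weights differing by five. Modulo five, the weights of the members of $\mathcal{Q}$ differ from those of $\wp_{11},\wp_{13},\wp_{33}$. They also differ from each other, except for $Q_{2444}$ and $Q_{2233}$. That exception accounts for the one derivative which the theorem leaves out.

\end{document}
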